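\documentclass[11pt]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Asymptotic Fluctuation Theorems for Markov Chains under Aperiodic Driving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shargel and Chou extended the asymptotic fluctuation theorem for entropy production and heat dissipation to finite state Markov chains with periodic rates, and asked for the minimal conditions on the driving under which it survives. We answer this question for both random and deterministic driving. For stationary random driving, the theorem holds almost surely as soon as the rates have a finite mean. No continuity, no lower bound on the rates and no moment of the entropy production is needed, and no weaker moment condition on the rates suffices. With no moment condition at all, the theorem still holds on the interval $(-\sigma^B,\sigma)$, where $\sigma$ and $\sigma^B$ are the mean entropy production rates of the forward and reversed protocols. Examples show that it can fail beyond either end. For a single deterministic control signal we obtain a condition that is necessary and sufficient: every finite network driven by the signal obeys the fluctuation theorem if and only if the time correlation functions of the signal exist to all orders.
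\end{abstract}

\maketitle

\section{INTRODUCTION}

The fluctuation theorem originated in the simulations of Evans, Cohen and Morriss \cite{Evans} and in the work of Gallavotti and Cohen on chaotic dynamics \cite{Gallavotti}. It was carried over to stochastic dynamics by Kurchan \cite{Kurchan}, Lebowitz and Spohn \cite{Lebowitz} and Maes \cite{Maes}; see Ref.~\cite{Cuneo} for a recent mathematical account. Two functionals of a trajectory are involved. The entropy production $S$ is the log-likelihood ratio of the forward and backward path measures, and the heat dissipation $W$ is what remains of it when the change in system entropy is removed \cite{Crooks,Seifert}. Finite time fluctuation relations for $S$ follow from its definition, whatever the driving \cite{Shargel}. An {\it asymptotic} fluctuation theorem (AFT) asserts in addition a large deviation principle, and this does depend on the driving.

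Shargel and Chou \cite{SC}, following the discrete time work of Ge, Jiang and Qian \cite{Ge}, considered finite state chains whose rates are continuous, periodic and irreducible at one instant. They obtained an AFT in the form $I(z)-I^B(-z)=-z$, where $I$ and $I^B$ are the rate functions of the forward and backward processes. They also observed that bounded, uniformly continuous rates need not yield an AFT, and asked for minimal conditions to replace periodicity.

The periodic theory has since been developed by Bertini, Chetrite, Faggionato and Gabrielli \cite{Bertini}. For rates that are almost everywhere continuous and are bounded above and away from zero on a fixed graph, they found the explicit joint rate function of the empirical measure and flow, and deduced several Gallavotti-Cohen relations. Outside the periodic setting, Sepp\"al\"ainen \cite{Seppalainen} and Kifer \cite{Kifer} proved almost sure large deviation principles for the empirical measures of chains in random environments. Dolgopyat and Sarig \cite{Dolgopyat} obtained large deviation asymptotics, with time-dependent rate functions, for bounded functionals of uniformly elliptic inhomogeneous chains. Closest to our first result is the work of Raqu\'epas and Schenker \cite{Raquepas}. They proved an almost sure large deviation principle for repeated quantum measurements sampled from an ergodic process, under nondegeneracy conditions, and applied it to entropy production.

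These works lead one to expect an AFT for well-behaved stationary driving. Our purpose is to find where its validity ends. We prove three results.

First, for stationary ergodic driving the AFT holds for almost every realization provided only that the rates have a finite mean (Theorem 3.2). The rates may be discontinuous and unbounded, the generator may be reducible at every instant, and nothing is assumed about the size of the ratios of forward to backward rates. The free energy can then be infinite at every positive argument, so that the G\"artner-Ellis theorem does not apply to it. This happens even under the hypotheses of Ref.~\cite{SC} (Remark 3.4).

Second, we remove the finite mean as well. For an arbitrary connected stationary ergodic protocol, the AFT holds at every point of $(-\sigma^B,\sigma)$, where $\sigma$ and $\sigma^B$ are the mean entropy production rates of the protocol and of its time reversal (Theorem 5.1). Any tail for the rates with infinite mean permits the large deviation principle to fail: for $W$ at every $z<-\sigma^B$, and for $S$ at every $z>(1+\epsilon)\sigma$ (Proposition 5.2). Thus the moment condition in the first result and the interval in the second are both sharp. This breakdown differs from those of Refs.~\cite{Rakos,vanZon}, where a rate function exists but loses its symmetry.

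Third, we consider a single deterministic control signal, of which the rates are continuous functions. The AFT holds for every network driven by the signal if and only if the signal has time correlation functions of all orders (Theorem 6.1). This identifies the minimal condition sought in Ref.~\cite{SC}, understood as a condition on the driving rather than on the system being driven. The sufficiency half adapts an averaging argument for products of positive matrices due to Walters \cite{WaltersA} and Fan and Wu \cite{Fan}. For the necessity half, of which we know no precedent, we construct networks whose mean entropy production measures the Laplace transform of any given correlation function.

Section II fixes the notation. Section III proves the AFT for rates of finite mean, and Section IV studies the smoothness of the free energy and its relation to mean entropy production. Section V treats rates of infinite mean, and Section VI deterministic driving.

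\section{DEFINITIONS AND SETUP}

A {\it protocol} on $\{1,\dots,N\}$, $N\geq2$, is a family of nonnegative, locally integrable rates $k_{ij}(t)$, $i\neq j$, satisfying the ergodic consistency condition $k_{ij}(t)>0\iff k_{ji}(t)>0$. We put $K(t)=\sum_{i\neq j}k_{ij}(t)$. Let $X_t$ be the corresponding Markov chain, with path measure $P$, expectation $\E$, strictly positive initial distribution $\pi$ and law $\mu(\cdot,t)$. The heat dissipation and entropy production are
\begin{equation*}
W(s,t)=\sum_{s<\tau\leq t}\log\frac{k_{X_{\tau-}X_\tau}(\tau)}{k_{X_\tau X_{\tau-}}(\tau)},\qquad
S_t=W_t+\log\frac{\pi(X_0)}{\mu(X_t,t)},
\end{equation*}
where the sum is over jump times and $W_t=W(0,t)$. The backward measure $P^B_t$ is obtained by running the chain with rates $k_{ij}(t-\cdot)$ from the distribution $\mu(\cdot,t)$ for a time $t$ and reversing the path. Ergodic consistency and the positivity of $\pi$ make the two measures equivalent on $[0,t]$, with $dP/dP^B_t=e^{S_t}$. The backward heat and entropy production are $W^B_t=-W_t$ and $S^B_t=-S_t$, always evaluated under $P^B_t$, whose expectation is written $\E^B$.

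By a large deviation principle we mean the upper bound for all closed sets and the lower bound for all open sets, at speed $t$, with a lower semicontinuous rate function. We say that {\it the AFT holds with rate function $I$} if $W_t/t$ and $S_t/t$ both satisfy this principle with rate function $I$, and $W^B_t/t$ and $S^B_t/t$ both satisfy it with the rate function $I^B$ given by
\begin{equation}
I^B(-z)=I(z)+z.\label{FT}
\end{equation}
We also need a pointwise notion. For random variables $Y_t$, the lower and upper exponents of $Y_t/t$ at $z$ are
\begin{equation*}
\lim_{\epsilon\downarrow0}\liminf_{t\to\infty}\frac1t\log P(|Y_t/t-z|<\epsilon),\qquad
\lim_{\epsilon\downarrow0}\limsup_{t\to\infty}\frac1t\log P(|Y_t/t-z|<\epsilon).
\end{equation*}
If both equal $-I(z)$, we say that $Y_t/t$ {\it has rate $I(z)$ at $z$}. A large deviation principle implies this at every $z$.

Our basic objects are the measures and matrices
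\begin{equation*}
\Pi_{s,t}(i,j;dx)=P(X_t=j,\ W(s,t)\in dx\mid X_s=i),\qquad
U^\lambda_{s,t}(i,j)=\int e^{\lambda x}\,\Pi_{s,t}(i,j;dx).
\end{equation*}
Entries may be infinite, and $0\cdot\infty=0$. We write $\|M\|$ for the sum of the entries of a nonnegative matrix. The Markov property, and the possibility of not jumping, give
\begin{equation}
U^\lambda_{r,t}=U^\lambda_{r,s}U^\lambda_{s,t},\qquad
U^\lambda_{s,t}(i,i)\geq\Pi_{s,t}(i,i;\{0\})\geq e^{-\int_s^tK}.\label{COCYCLE}
\end{equation}
The density of a path and that of its reversal under the reversed protocol have the same holding factors, and their jump factors have ratio $e^{W}$. This yields the familiar identity \cite{Crooks}
\begin{equation}
e^{-x}\,\Pi_{s,t}(i,j;dx)=\Pi^{\rm rev}_{s,t}(j,i;-dx),\label{REVERSAL}
\end{equation}
where $\Pi^{\rm rev}_{s,t}$ refers to the rates $k_{ij}(s+t-\cdot)$. So $U^0_{s,t}$ has unit row sums and $U^{-1}_{s,t}$ (the matrix at $\lambda=-1$) has unit column sums. By H\"older's inequality,
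\begin{gather}
\|U^\lambda_{s,t}\|\leq N\ \text{ for }\lambda\in[-1,0],\qquad
\|U^\lambda_{s,t}\|\geq N\ \text{ for }\lambda\notin(-1,0),\label{SIGN}\\
U^\lambda_{s,t}(i,j)\leq U^0_{s,t}(i,j)^{1+\lambda}\ \text{ for }\lambda\in(-1,0).\label{HOLDER}
\end{gather}
The four moment generating functions are
\begin{equation}
\begin{split}
\E e^{\lambda W_t}&=\sum_{i,j}\pi(i)\,U^\lambda_{0,t}(i,j),\qquad
\E^Be^{-(1+\lambda)W^B_t}=\sum_{i,j}U^\lambda_{0,t}(i,j)\,\mu(j,t),\\
\E e^{\lambda S_t}&=\E^Be^{-(1+\lambda)S^B_t}=\sum_{i,j}\pi(i)^{1+\lambda}\,U^\lambda_{0,t}(i,j)\,\mu(j,t)^{-\lambda}.
\end{split}\label{MGF}
\end{equation}
We define the free energy, when the limit exists, by
\begin{equation}
c(\lambda)=\lim_{t\to\infty}\frac1t\log\|U^\lambda_{0,t}\|.\label{FREE}
\end{equation}

A {\it stationary ergodic protocol} is a jointly measurable family of protocols $k^\omega_{ij}(t)$, $t\in\R$, indexed by a probability space $(\Omega,\Q)$ with an invertible ergodic measure-preserving map $\theta$, such that $k^{\theta\omega}(t)=k^\omega(t+T)$ for some $T>0$. Periodic driving is the case in which $\Omega$ is a point. In proofs we rescale time so that $T=1$. Expectation under $\Q$ is written $\la\cdot\ra$, and ``almost surely'' always refers to $\Q$. The measure $P$ is that of the chain for a fixed $\omega$. The protocol is {\it connected} if the pairs $\{i,j\}$ with $\la\int_0^Tk_{ij}\ra>0$ form a connected graph, and it has {\it finite mean} if $\la\int_0^TK\ra<\infty$.

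Two standard results will be used repeatedly. The first is Kingman's theorem (Ref.~\cite{WaltersB}, Theorem 10.1). If $F(m,n)\in[-\infty,\infty)$ is stationary and subadditive with $\la F(0,1)^+\ra<\infty$, then $F(0,n)/n$ converges almost surely. The limit has mean $\lim_n\la F(0,n)\ra/n=\inf_n\la F(0,n)\ra/n$, and is constant in the ergodic case.

The second is the G\"artner-Ellis theorem (Ref.~\cite{Dembo}, Section 2.3). If $t^{-1}\log\E e^{\lambda Y_t}\to\psi(\lambda)$ with $\psi$ finite and differentiable on $\R$, then $Y_t/t$ satisfies a large deviation principle with the good rate function $\psi^*(z)=\sup_\lambda\{\lambda z-\psi(\lambda)\}$, which is strictly convex where finite. By normalization the large deviation bounds extend to finite measures. If the limit is only known to be finite near $\lambda$ and differentiable at $\lambda$, then $Y_t/t$ still has rate $\lambda z-\psi(\lambda)$ at $z=\psi'(\lambda)$, because Chernoff's bound makes $Y_t/t$ concentrate at $z$ under the law tilted by $e^{\lambda Y_t}$.

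\section{LARGE DEVIATIONS OF HEAT DISSIPATION AND ENTROPY PRODUCTION}

We begin by locating times at which all states communicate at a bounded cost in heat. Given an integer $\ell\geq1$ and $b>0$, let $A$ be the event that
\begin{equation*}
\Pi_{-\ell,0}(i,j;[-b,b])\geq e^{-b}\quad\text{and}\quad\Pi_{0,\ell}(i,j;[-b,b])\geq e^{-b}\qquad\text{for all }i,j.
\end{equation*}
Call an integer $n$ a {\it mixing time} if $\theta^n\omega\in A$. At such a time,
\begin{equation}
U^\lambda_{n-\ell,n}(i,j),\ U^\lambda_{n,n+\ell}(i,j)\geq e^{-b(1+|\lambda|)},\qquad\text{and}\qquad\mu(j,n)\geq e^{-b}\ \text{ if }n\geq\ell.\label{MIX}
\end{equation}

{\bf Lemma 3.1:} {\it For a connected stationary ergodic protocol, $\ell$ and $b$ can be chosen so that $\Q(A)>0$. Almost surely, the last mixing time before $t$ and the first one after $t$ are then $t+o(t)$. If the protocol has finite mean, then also $\min_j\mu(j,t)=e^{-o(t)}$.}

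\bigskip

{\bf Proof:} By ergodicity, each edge of the graph has a positive integrated rate in infinitely many unit intervals, in both directions of time. The chain can follow any route in the graph by waiting for these intervals in turn. Hence almost surely $U^0_{-\ell,0}$ and $U^0_{0,\ell}$ have positive entries for all large $\ell$. Choosing $\ell$ and then $b$ large gives $\Q(A)>0$. Mixing times then have a positive asymptotic density, which implies the second claim.

If the mean is finite, $t^{-1}\int_0^tK$ has a finite limit. Therefore
\begin{equation}
\int_s^{s'}K=o(t)\qquad\text{whenever }0\leq s\leq s'=O(t)\text{ and }s'-s=o(t).\label{WAIT}
\end{equation}
With $n$ the last mixing time before $t$, we obtain $\mu(j,t)\geq e^{-b-\int_n^tK}=e^{-o(t)}$. $\Box$

\bigskip

The next proof combines superadditivity with truncation, in the manner of the classical proof of Cram\'er's theorem without moment assumptions \cite{Dembo}.

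\bigskip

{\bf Theorem 3.2:} {\it Let the protocol be stationary ergodic, connected and of finite mean. There is a nonrandom, convex, lower semicontinuous function $c:\R\to(-\infty,\infty]$ such that, almost surely, (\ref{FREE}) holds for all $\lambda$ and the AFT holds for every $\pi$ with rate function}
\begin{equation*}
I(z)=\sup_{\lambda\in\R}\{\lambda z-c(\lambda)\}.
\end{equation*}

{\bf Proof:} {\it Step 1: the free energy.} By (\ref{COCYCLE}), $G(m,n)=\log U^\lambda_{m,n}(1,1)$ is superadditive and at least $-\int_m^nK$. Kingman's theorem, applied to $-G$, shows that almost surely $G(m,n)/n\to c(\lambda)$ for each fixed $m$, where
\begin{equation}
c(\lambda)=\lim_n\frac{\la G(0,n)\ra}{n}=\sup_n\frac{\la G(0,n)\ra}{n}\in(-\infty,\infty].\label{PINNED}
\end{equation}
This function is convex. We check that it is the limit in (\ref{FREE}). By (\ref{COCYCLE}) and (\ref{WAIT}), $\|U^\lambda_{0,t}\|\geq e^{-o(t)}U^\lambda_{0,\lfloor t\rfloor}(1,1)$. Conversely, fix $m<0$ such that $U^0_{m,0}$ has positive entries, and let $n$ be the first mixing time after $t$. For all $i,j$,
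\begin{equation*}
U^\lambda_{m,n+\ell}(1,1)\geq U^\lambda_{m,0}(1,i)\,U^\lambda_{0,t}(i,j)\,U^\lambda_{t,n}(j,j)\,U^\lambda_{n,n+\ell}(j,1)\geq e^{-o(t)}U^\lambda_{0,t}(i,j).
\end{equation*}
Thus (\ref{FREE}) holds almost surely for each $\lambda$, and $c(0)=c(-1)=0$ by (\ref{SIGN}). Off a single null set it holds at all rationals and at the endpoints of the interval $\{c<\infty\}$, and then at every $\lambda$ by convexity. By (\ref{MGF}) and Lemma 3.1, the scaled cumulant generating functions of $W_t$ and $S_t$ converge to $c(\lambda)$, and those of $W^B_t$ and $S^B_t$ to $c(-1-\lambda)$. The Legendre-Fenchel transform of the latter is the function $I^B$ of (\ref{FT}).

\smallskip

{\it Step 2: truncation.} For an integer $r\geq1$ put $p=2^r$ and
\begin{equation*}
g_r(\lambda,\omega)=\log\int_{|x|\leq rp}e^{\lambda x}\,\Pi_{0,p}(1,1;dx),\qquad c_r(\lambda)=\frac1p\la g_r(\lambda,\cdot)\ra.
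\end{equation*}
Since $-\int_0^pK\leq g_r\leq|\lambda|rp$ and $|\partial_\lambda g_r|\leq rp$, the convex function $c_r$ is finite and differentiable. Concatenating paths gives $c_r\leq c_{r+1}$, and (\ref{PINNED}) gives $c_r\leq c$. Concatenation also gives, for $q\leq r$,
\begin{equation*}
c_r(\lambda)\geq2^{-q}\Bigl\la\log\int_{|x|\leq r2^q}e^{\lambda x}\,\Pi_{0,2^q}(1,1;dx)\Bigr\ra.
\end{equation*}
Let $r\to\infty$, using monotone convergence, and then $q\to\infty$. We find that $c_r\uparrow c$ everywhere. In particular $c$ is lower semicontinuous, so that $I^*=c$.

The transforms $c_r^*$ decrease to a convex function $\tilde I\geq I\geq0$, and $\tilde I^*=\sup_rc_r=c$. Hence $I=\tilde I^{**}$ is the lower semicontinuous envelope of $\tilde I$, and for every open set $O$,
\begin{equation}
\inf_OI=\inf_O\tilde I=\inf_r\,\inf_Oc_r^*.\label{ENVELOPE}
\end{equation}

{\it Step 3: the upper bound.} Let $Y_t$ be $W_t$ or $S_t$, let $\Gamma$ be closed, and let $0<\beta<\inf_\Gamma I$. As $\inf_\R I=-c(0)=0$, there is a point $z_0$, necessarily outside $\Gamma$, with $I(z_0)\leq\beta$. Let $x$ be the first point of $\Gamma$ to the right of $z_0$, if there is one. For some $\lambda$ we have $\lambda x-c(\lambda)>\beta\geq\lambda z_0-c(\lambda)$, which forces $\lambda>0$. Chernoff's bound gives $P(Y_t\geq xt)\leq e^{-\beta t}$ for large $t$. The part of $\Gamma$ to the left of $z_0$ is handled in the same way. This proves the upper bound. The same argument with $c(-1-\lambda)$ proves it for the backward process.

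\smallskip

{\it Step 4: the lower bound.} Fix $r$ and $p=2^r$. We force the chain to return to state $1$ after blocks of length $p$. Since $\theta^p$ need not be ergodic, we let the blocks run through all residues modulo $p$. Divide the time interval up to $t_n=p(np+1)$ into $p$ stretches, each made of $n$ blocks followed by one unit of waiting. The blocks begin at the times $a+(an+m)p$, where $0\leq a<p$ and $0\leq m<n$. Let $\nu_n$ be the convolution, over all blocks, of their measures $\Pi(1,1;dx)$ restricted to $|x|\leq rp$.

Let $\bar g(\omega)$ be the limit of the ergodic averages of $g_r(\lambda,\cdot)$ under $\theta^p$. The function $\sum_{a<p}\bar g(\theta^a\omega)$ is $\theta$-invariant, so it equals $p\la g_r\ra$. Consequently
\begin{equation*}
\frac1{t_n}\log\int e^{\lambda x}\nu_n(dx)=\frac1{t_n}\sum_{a=0}^{p-1}\ \sum_{m=an}^{(a+1)n-1}g_r(\lambda,\theta^{a+mp}\omega)\longrightarrow c_r(\lambda).
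\end{equation*}
Almost surely this holds for all $r$ and all $\lambda$, because $g_r$ is uniformly Lipschitz in $\lambda$.

For $t_n\leq t<t_{n+1}$, waiting in state $1$ during the $p$ unit intervals and during $[t_n,t]$ has probability $e^{-o(t)}$, by (\ref{WAIT}). So for large $t$,
\begin{equation*}
P(|W_t/t-z|<2\epsilon)\geq\pi(1)\,e^{-o(t)}\,\nu_n\{x:|x/t_n-z|<\epsilon\}.
\end{equation*}
Apply the G\"artner-Ellis theorem to $\nu_n$ and optimize over $r$ with (\ref{ENVELOPE}). The result is
\begin{equation*}
\liminf_{t\to\infty}\frac1t\log P(|W_t/t-z|<2\epsilon)\geq-I(z).
\end{equation*}
By Lemma 3.1, $|S_t-W_t|=o(t)$ uniformly over paths, so the lower bound holds for $S_t$ too. Finally, $dP^B_t/dP=e^{-S_t}\geq e^{-t(z+2\epsilon+o(1))}$ on the event above. Letting $\epsilon\downarrow0$ gives the lower bounds for $W^B_t/t$ and $S^B_t/t$ at $-z$, with rate $I(z)+z$. $\Box$

\bigskip

{\bf Remark 3.3:} Connectedness and ergodicity serve only to make $I$ convex and nonrandom. By ergodic consistency, the components of a disconnected graph are closed classes, and the AFT holds with the minimum of their rate functions. A stationary protocol that is not ergodic can be decomposed into ergodic ones. Thus {\it almost every realization of any stationary protocol of finite mean obeys the AFT}.

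\bigskip

{\bf Remark 3.4:} The rate function need not be good. On a ring of three states, take clockwise rates $a(t)=\sin^2t$ and counterclockwise rates $a(t)e^{-1/a(t)}$, extended by continuity. This protocol meets all the hypotheses of Ref.~\cite{SC}. Jumps in the two directions form independent Poisson processes, so
\begin{equation*}
\log\E e^{\lambda W_t}=\int_0^ta\bigl[(e^{\lambda/a}-1)+e^{-1/a}(e^{-\lambda/a}-1)\bigr]ds,
\end{equation*}
which is infinite for every $\lambda>0$. Since $\E W_t\leq t$, Jensen's inequality gives $c(\lambda)\geq\lambda$ for $\lambda\leq0$, and $I$ vanishes on $[1,\infty)$. The finite free energy and the good, strictly convex rate function asserted in Theorem 3.3 and Corollary 3.5 of Ref.~\cite{SC} therefore require a further hypothesis, such as that of Corollary 4.3 below. By Theorem 3.2, the AFT itself does not.

\section{FREE ENERGY AND MEAN ENTROPY PRODUCTION RATE}

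For uniformly positive matrices, the smooth dependence of growth rates on a parameter is classical \cite{Ruelle}. We need a version that assumes nothing beyond finiteness of the growth rate.

Call a matrix {\it $D$-balanced}, where $D>1$, if its entries are positive and finite and their ratios are at most $D$. Hilbert's projective metric on positive vectors is $d(x,y)=\max_{i,j}\log(x_iy_j/x_jy_i)$. It is not expanded by nonnegative matrices with positive diagonal. By Birkhoff's theorem \cite{Birkhoff}, a $D$-balanced matrix maps all positive vectors into a set of diameter at most $2\log D$, and contracts $d$ by the factor $\rho=\tanh(\frac12\log D)<1$.

\bigskip

{\bf Lemma 4.1:} {\it Let $M_m(\lambda)$ be $D$-balanced and continuously differentiable for $\lambda$ in a compact interval, and let $H_m=\max_{\lambda,i,j}|\partial_\lambda\log M_m(i,j)|$. For $q\geq1$ put
\begin{equation*}
f^q_m=\frac{x\,(\partial_\lambda M_m)\,y}{x\,M_m\,y},\qquad x=\one^*M_{m-q}\cdots M_{m-1},\quad y=M_{m+1}\cdots M_{m+q}\one,
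\end{equation*}
where $\one$ is the vector of ones. Then $|f^q_m|\leq H_m$, and for $n>2q$,
\begin{equation*}
\Bigl|\partial_\lambda\log\|M_0\cdots M_{n-1}\|-\sum_{m=q}^{n-q-1}f^q_m\Bigr|\leq C\rho^q\sum_{m=0}^{n-1}H_m+\sum_{m=0}^{q-1}(H_m+H_{n-1-m}),
\end{equation*}
with $C$ depending only on $D$.}

\bigskip

{\bf Proof:} The derivative is a sum over $m<n$ of the same quotients, with $x$ and $y$ replaced by $\one^*M_0\cdots M_{m-1}$ and $M_{m+1}\cdots M_{n-1}\one$. Each quotient is an average of $\partial_\lambda\log M_m(i,j)$ with weights proportional to $x_iM_m(i,j)y_j$, so it is bounded by $H_m$. For $q\leq m<n-q$, the replacement moves $x$ and $y$ by at most $2\rho^{q-1}\log D$ in the metric $d$. It therefore changes the normalized weights by factors $1+O(\rho^q)$. $\Box$

\bigskip

{\bf Proposition 4.2:} {\it Let the protocol be stationary ergodic and connected. Suppose that for each $\lambda$ in a compact interval $J$, the limit (\ref{FREE}) exists almost surely along multiples of $T$ and is a finite constant $c(\lambda)$. Then $c$ is continuous on $J$ and continuously differentiable in its interior.}

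\bigskip

{\bf Proof:} By (\ref{COCYCLE}), if $\|U^\lambda_{0,n}\|$ is infinite for one $n$, it is so for all larger $n$. Hence almost surely all the matrices $U^\lambda_{m,n}$ are finite at the endpoints of $J$, and so throughout $J$. Let $A'\subset A$ be the event that, in addition, the entries of $U^\lambda_{-\ell,0}$ and $U^\lambda_{0,\ell}$ are at most $b'$ on $J$, with $b'$ so large that $\Q(A')>0$.

Condition on $A'$, and write $\la\cdot\ra'$ for the conditional mean. Let $0=\tau_0<\tau_1<\cdots$ be every $2\ell$-th visit of $\theta^n\omega$ to $A'$. Then $M_m=U^\lambda_{\tau_m,\tau_{m+1}}$ is a stationary sequence, and $\tau_n/n\to\bar\tau=2\ell/\Q(A')$.

Every product of consecutive $M_m$ begins and ends with disjoint windows of length $\ell$ whose entries lie between two fixed positive constants. All such products are therefore $D$-balanced on $J$, with one nonrandom $D$. For a nonnegative $M'$ and a $D$-balanced $M$,
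\begin{equation}
(ND)^{-1}\|M'\|\|M\|\leq\|M'M\|\leq\|M'\|\|M\|.\label{ALMOST}
\end{equation}
Let $F_n=\log\|M_0\cdots M_{n-1}\|$, so that $F_n/n\to\bar\tau c(\lambda)$. By (\ref{ALMOST}), the averages of $\log(\|M_m\|/N)$ are eventually bounded by a constant. By (\ref{SIGN}), these terms all have the same sign. The ergodic theorem then forces them to be integrable, and hence so is each $\log M_0(i,j)$.

A convex function on $J$ is bounded in absolute value by three times the largest of its absolute values at the endpoints and the midpoint. Its derivative on a compact subinterval $J'$ of the interior is bounded by a multiple of the same quantity. Thus $\sup_J|\log M_0(i,j)|$ is integrable, as is the quantity $H_0$ of Lemma 4.1 on $J'$.

By dominated convergence, $\gamma_n=\la F_n\ra'/n$ is continuous on $J$ and continuously differentiable on $J'$. Kingman's theorem and (\ref{ALMOST}) give $|\gamma_n-\bar\tau c|\leq\log(ND)/n$, so $c$ is continuous on $J$. By Lemma 4.1 and stationarity,
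\begin{equation*}
\bigl|\partial_\lambda\gamma_n-\la f^q_q\ra'\bigr|\leq(C\rho^q+4q/n)\la H_0\ra'\qquad\text{on }J'.
\end{equation*}
As $q$ is arbitrary, the derivatives $\partial_\lambda\gamma_n$ are uniformly Cauchy on $J'$, and the claim follows. $\Box$

\bigskip

{\bf Corollary 4.3:} {\it In Theorem 3.2, $c$ is continuously differentiable in the interior of $\{c<\infty\}$. Suppose that $\la\int_0^Tk_{ij}^{1+\lambda}k_{ji}^{-\lambda}\ra<\infty$ for all $\lambda$ and $i\neq j$, the integrand being zero where the rates vanish. Then $c$ is finite everywhere, and $I$ and $I^B$ are good and strictly convex where finite.}

\bigskip

{\bf Proof:} Only finiteness remains to be shown. Expanding in the number of jumps and dropping the holding factors gives $\|U^\lambda_{0,t}\|\leq N\exp\int_0^t\sum_{i\neq j}k_{ij}^{1+\lambda}k_{ji}^{-\lambda}$. $\Box$

\bigskip

For $-1\leq\lambda\leq0$ the free energy exists without any moment condition. Indeed, $\log\|U^\lambda_{m,n}\|$ is subadditive and at most $\log N$, so Kingman's theorem gives a constant limit $c(\lambda)\in[-\infty,0]$ along the integers. It extends to real times because $\|U^\lambda_{0,t'}\|\leq N\|U^\lambda_{0,t}\|$ for $t'\geq t$. We now identify its slopes at the two ends.

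\bigskip

{\bf Proposition 4.4:} {\it For a connected stationary ergodic protocol, $\E S_t/t$ converges almost surely to a constant $\sigma\in[0,\infty]$. If $\sigma^B$ is the corresponding constant for the reversed protocol $k_{ij}(-t)$, then}
\begin{equation*}
\sigma=\lim_{\lambda\uparrow0}\frac{c(\lambda)}{\lambda},\qquad\sigma^B=\lim_{\lambda\uparrow0}\frac{c(-1-\lambda)}{\lambda}.
\end{equation*}

{\bf Proof:} Let $h_i(s,t)=\E(W(s,t)\mid X_s=i)$. By (\ref{SIGN}) at $\lambda=-1$ and Jensen's inequality, it is well defined and lies in $[-\log N,\infty]$. The array $\min_ih_i(m,n)$ is superadditive, so
\begin{equation*}
\frac1n\min_ih_i(0,n)\longrightarrow\sigma:=\sup_n\frac1n\la\min_ih_i(0,n)\ra\in[0,\infty].
\end{equation*}
We claim that $h_i(0,n)/n\to\sigma$ for every $i$. This is clear if $\sigma=\infty$. Otherwise all the $h_j(m,m+1)$ are almost surely finite, since an infinite value would recur after $U^0_{0,m}$ has become positive and would make $\sigma$ infinite. Write
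\begin{equation*}
h_i(0,n)+n\log N=\sum_{m<n}\sum_jU^0_{0,m}(i,j)\bigl[h_j(m,m+1)+\log N\bigr].
\end{equation*}
The terms are nonnegative. Moreover $U^0_{0,m}(i,j)/U^0_{0,m}(i',j)\to1$, by Birkhoff's theorem applied at the mixing times. So the growth rate does not depend on $i$, which proves the claim. The bound $h_i\geq-\log N$ extends it to real times. Since $|\E S_t-\E W_t|\leq\log N$, we get $\E S_t/t\to\sigma$.

Let $-1\leq\lambda<0$. Jensen's inequality gives $c(\lambda)/\lambda\leq\sigma$. Kingman's theorem, applied to the logarithm of the largest row sum of $U^\lambda$, gives for every $n$
\begin{equation*}
\frac{c(\lambda)}\lambda\geq\frac1n\Bigl\la\min_i\frac1\lambda\log\E(e^{\lambda W_n}\mid X_0=i)\Bigr\ra.
\end{equation*}
The minimum is at least $-\log N$ and increases to $\min_ih_i(0,n)$ as $\lambda\uparrow0$. Monotone convergence and the definition of $\sigma$ prove the first formula.

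By (\ref{REVERSAL}), the matrix $U^\lambda_{0,n}$ of the reversed protocol is the transpose of $U^{-1-\lambda}_{-n,0}$. Its free energy is therefore $c(-1-\lambda)$, which proves the second formula. $\Box$

\bigskip

{\bf Remark 4.5:} The last step, together with (\ref{PINNED}), shows that in Theorem 3.2 the function $I^B$ is the forward rate function of the reversed protocol. If $k(-\cdot)$ has the same law as $k(\cdot)$, we recover the classical symmetry $I(z)-I(-z)=-z$, although no single realization need be symmetric in time.

\section{BEYOND INTEGRABLE RATES}

Without a finite mean, $\mu(j,t)$ may be exponentially small along a sequence of times, and the boundary terms in (\ref{MGF}) can no longer be discarded for every $\lambda$. For $-1<\lambda<0$, however, the states of very small probability contribute very little.

\bigskip

{\bf Theorem 5.1:} {\it Let the protocol be stationary ergodic and connected, with no moment condition, and let
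\begin{equation*}
I(z)=\sup_{-1\leq\lambda\leq0}\{\lambda z-c(\lambda)\}.
\end{equation*}
Almost surely, for every $z\in(-\sigma^B,\sigma)$, both $W_t/t$ and $S_t/t$ have rate $I(z)$ at $z$, and both $W^B_t/t$ and $S^B_t/t$ have rate $I(z)+z$ at $-z$.}

\bigskip

{\bf Proof:} For $-1<\lambda<0$, each generating function in (\ref{MGF}) is at most $\|U^\lambda_{0,t}\|$. If $c(\lambda)=-\infty$ for one such $\lambda$, then $I\equiv\infty$, and by Chernoff's bound all four rates are infinite.

Suppose instead that $c$ is finite on $[-1,0]$. By convexity, (\ref{FREE}) holds on this whole interval off a single null set. By Propositions 4.2 and 4.4, $c$ is continuous on $[-1,0]$, and $c'$ is continuous on $(-1,0)$ with limits $-\sigma^B$ and $\sigma$ at the ends. So every $z\in(-\sigma^B,\sigma)$ equals $c'(\lambda)$ for some $\lambda\in(-1,0)$.

Fix any $\lambda\in(-1,0)$. Let $n$ be the last mixing time before $t$, and let $j$ index the largest column sum of $U^\lambda_{0,t}$. By (\ref{MIX}), $U^0_{n,t}(l,j)\leq e^b\mu(j,t)$ for every $l$. With (\ref{HOLDER}) this gives
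\begin{equation*}
\frac1N\|U^\lambda_{0,t}\|\leq\sum_{i,l}U^\lambda_{0,n}(i,l)\,U^\lambda_{n,t}(l,j)\leq\|U^\lambda_{0,n}\|\,\bigl(e^b\mu(j,t)\bigr)^{1+\lambda}.
\end{equation*}
Since $n=t-o(t)$, both norms equal $e^{tc(\lambda)+o(t)}$. Hence $\mu(j,t)=e^{-o(t)}$ for this particular $j$. Keeping only this column in (\ref{MGF}), we see that all four generating functions equal $e^{tc(\lambda)+o(t)}$.

The local form of the G\"artner-Ellis theorem now applies. It gives the forward rate $\lambda z-c(\lambda)=I(z)$ at $z=c'(\lambda)$, and the backward rate $(1+\lambda)z-c(\lambda)=I(z)+z$ at $-z$. $\Box$

\bigskip

The next result shows that the finite mean in Theorem 3.2 cannot be replaced by any weaker condition on the tails of the rates. It also shows that neither endpoint in Theorem 5.1 can be replaced by a larger multiple of itself.

\bigskip

{\bf Proposition 5.2:} {\it Let $V_n\geq0$ be independent and identically distributed with infinite mean, and let $\epsilon>0$. There are two stationary ergodic protocols on two states, whose rates in the $n$-th period are positive and at most $V_n$ plus a constant, with the following properties.

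(a) For the first, $\sigma^B<\infty$, and almost surely $W_t/t$ has no rate at any $z<-\sigma^B$.

(b) For the second, $0<\sigma<\infty$, and almost surely $S_t/t$ has no rate at any $z>(1+\epsilon)\sigma$.}

\bigskip

{\bf Proof:} Put $R_n=\beta+V_n/8$, where $\beta\geq1$. For $0<a<a'$ we have $\sum_{n\geq1}\Q(an\leq R_n\leq a'n)=\infty$, because the mean is infinite. By the Borel-Cantelli lemma, almost surely every positive number is a limit point of $R_n/n$.

An {\it ascending ramp} of height $R$ is the unit time protocol
\begin{equation*}
k_{12}(s)=Re^{-Rs},\qquad k_{21}(s)=8R,\qquad0\leq s\leq1,
\end{equation*}
and a {\it descending ramp} is its time reversal. Let $\chi_s$ be the indicator of $X_s=2$, and let $\Theta=\int_0^1\chi_s\,ds$. Integration by parts shows that the heats of the two ramps are
\begin{equation}
\begin{split}
W_\uparrow&=\chi_0\log8-\chi_1(R+\log8)+R\Theta,\\
W_\downarrow&=\chi_0(R+\log8)-\chi_1\log8-R\Theta.
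\end{split}\label{RAMP}
\end{equation}
Starting from any time and state on either ramp, the expected number of remaining jumps $2\to1$ is at most $1+\int_0^1k_{12}\leq2$. The expected remaining time in state $2$ is therefore at most $1/(4R)$. Iterating the Markov property, as in Khas'minskii's lemma \cite{Khasminskii}, gives $\E\Theta^m\leq m!\,(4R)^{-m}$. Hence, from either initial state,
\begin{equation}
\E e^{2R\Theta}\leq2.\label{KHAS}
\end{equation}

(a) Let $T=2$, and let $[2n,2n+2]$ consist of an ascending and then a descending ramp of height $R_n$. The terms $\pm R\chi$ at the summit cancel in (\ref{RAMP}). So by (\ref{KHAS}) the heat of one period satisfies $\E e^{\pm2W}\leq128$ from either state. By Kingman's theorem, $c(\lambda)$ exists along even times for $|\lambda|\leq2$, and it is finite because $\|U^\lambda\|\|U^{-\lambda}\|\geq N^2$. By Propositions 4.2 and 4.4, it is differentiable at $-1$, with $c(-1)=0$ and $c'(-1)=-\sigma^B$.

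Let $z<-\sigma^B$. For $\lambda$ slightly below $-1$ we have $\lambda z-c(\lambda)>-z$. Chernoff's bound at even times shows that the lower exponent of $W_t/t$ at $z$ is strictly less than $z$.

Now take $t=2n+1$ along a sequence with $R_n/t\to-z-\sigma^B$, and run the reversed protocol on $[0,t]$ from state $2$. It starts with a descending ramp, whose heat is $R_n+O(1)$ in probability by (\ref{RAMP}) and (\ref{KHAS}). The remaining heat has generating function at most $\|U^{-1-\lambda}_{0,2n}\|$, so by Chernoff's bound it is $\sigma^Bt+o(t)$ in probability. The total is $-zt+o(t)$. By (\ref{REVERSAL}), for every $\eta>0$,
\begin{equation*}
\sum_i\int_{|x/t-z|<\eta}e^{-x}\,\Pi_{0,t}(i,2;dx)\longrightarrow1.
\end{equation*}
Thus $P(|W_t/t-z|<\eta)\geq\frac12e^{(z-\eta)t}\min_i\pi(i)$ eventually along this sequence. The upper exponent is at least $z$, and so the two exponents differ.

\smallskip

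(b) Let $T=3$, and let $[3n,3n+3]$ consist of three unit phases:
\begin{equation*}
\text{an ascending ramp of height }R_n;\qquad k_{12}=k_{21}=e^{-R_n};\qquad k_{12}=\beta,\ \ k_{21}=\beta e^{-\beta}.
\end{equation*}
The second phase dissipates no heat, and takes state $1$ to state $2$ with probability $\frac12(1-\exp(-2e^{-R_n}))\geq\frac12e^{-R_n}$. The forward equation gives
\begin{equation}
\begin{gathered}
\mu(2,3n+1)\leq2e^{-R_n},\qquad\tfrac12e^{-R_n}\leq\mu(2,3n+2)\leq3e^{-R_n},\\
\mu(1,3n+3)\leq2e^{-\beta}.
\end{gathered}\label{PHASES}
\end{equation}
The heat of the third phase is $\beta$ times the change in $\chi$. It is at most $\beta$, and its mean is at least $\beta(1-5e^{-\beta})\geq\beta-2$. The ramp has mean heat at least $-\log2$. Therefore $3\sigma\geq\beta-3$.

By (\ref{RAMP}) and (\ref{KHAS}), the heat of one period satisfies $\E e^{2W}\leq128e^{2\beta}$ from either state. As in (a), $c$ exists and is finite on $[-1,2]$ along multiples of $3$, and $c'(0)=\sigma$. In particular $\sigma<\infty$ and $W_{3n}/3n\to\sigma$ in probability. Moreover,
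\begin{equation*}
c(2)\leq\tfrac13(2\beta+\log128)<2\sigma+4.
\end{equation*}

Let $z>\sigma$. The third phase has a fixed positive transition matrix, so $S_{3n}-W_{3n}$ is bounded. By Chernoff's bound at these times, the lower exponent of $S_t/t$ at $z$ is less than $4-2(z-\sigma)$.

Now take $t=3n+2$ along a sequence with $R_n/t\to z-\sigma$. By (\ref{RAMP})--(\ref{PHASES}), with probability tending to one we have $X_{3n+1}=1$ and $W_{3n+1}=\sigma t+o(t)$. The chain is then in state $2$ at time $t$ with conditional probability at least $\frac12e^{-R_n}$. In that event (\ref{PHASES}) gives $S_t=W_{3n+1}+R_n+O(1)=zt+o(t)$. So the upper exponent is at least $-(z-\sigma)$.

The exponents differ whenever $z\geq\sigma+4$. It remains to choose $\beta$ so large that $\epsilon(\beta-3)/3\geq4$. $\Box$

\section{MINIMAL CONDITIONS ON THE DRIVING}

We now drop all randomness from the driving. A {\it signal} is a measurable map $u$ from $[0,\infty)$ to a compact metric space $\U$ of control parameters. A {\it network} is a finite connected graph with a continuous function $\kappa_{ij}:\U\to(0,\infty)$ for each orientation of each edge. The signal drives the network through $k_{ij}(t)=\kappa_{ij}(u(t))$, all other rates being zero. Every protocol with rates between two positive constants is of this form, with $u=k$.

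An individual network may be insensitive to its signal: if $\kappa_{ij}=\kappa_{ji}$, then $W\equiv0$ for every $u$. A minimal condition on the driving should therefore be one that is equivalent to the AFT for all networks.

For $n\geq0$ and $f_0,\dots,f_n\in C(\U)$, define on $[0,\infty)^n$
\begin{equation*}
C_t(r_1,\dots,r_n)=\frac1t\int_0^t\prod_{m=0}^nf_m\bigl(u(s+r_1+\cdots+r_m)\bigr)\,ds.
\end{equation*}
We say that $u$ {\it has correlations} if each such $C_t$ converges weakly as $t\to\infty$, meaning that $\int gC_t\,dr$ converges for every $g\in L^1([0,\infty)^n)$. For $n=0$ this is ordinary convergence. Pointwise convergence is sufficient, and for uniformly continuous $u$ it is also necessary, by equicontinuity.

\bigskip

{\bf Theorem 6.1:} {\it For any signal $u$, the following are equivalent.

(i) The signal has correlations.

(ii) For every network and every $\pi$, the AFT holds with a good rate function that is strictly convex where finite.

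(iii) For every network, with $\pi$ uniform, $S_t/t$ satisfies a large deviation principle.

(iv) For every network, with $\pi$ uniform, $\E S_t/t$ converges.}

\bigskip

{\bf Proof:} We say that a bounded function $\phi$ {\it has a mean} if $t^{-1}\int_0^t\phi$ converges. This property is preserved by linear combinations and uniform limits.

Fix a network and a compact interval of values of $\lambda$. Let $L_\lambda(v)$, $v\in\U$, be the tilted generator \cite{Lebowitz,SC}, with entries $\kappa_{ij}^{1+\lambda}\kappa_{ji}^{-\lambda}$ on the edges and $-\sum_j\kappa_{ij}$ on the diagonal. Then $U^\lambda$ is its time-ordered exponential,
\begin{equation}
U^\lambda_{s,s+p}=\sum_{n\geq0}\int_{0<v_1<\cdots<v_n<p}L_\lambda(u(s+v_1))\cdots L_\lambda(u(s+v_n))\,dv,\label{DYSON}
\end{equation}
and the series converges uniformly in $s$. Uniformly in $s$, the entries of $U^\lambda_{s,s+1}$ lie between two positive constants and have two bounded $\lambda$-derivatives. We draw three consequences.

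First, $\mu(j,t)$ is bounded below, so all the generating functions in (\ref{MGF}) are within constant factors of $\|U^\lambda_{0,t}\|$.

Second, the row sums of any $U^\lambda_{s,t}$ are within a fixed factor of one another. Thus $F(s,t)=\log\|U^\lambda_{s,t}\|$ satisfies
\begin{equation}
|F(0,s+p)-F(0,s)-F(s,s+p)|\leq C,\qquad|F(s,s+p)|\leq C(1+p).\label{ADDITIVE}
\end{equation}

Third, apply Lemma 4.1 to $M_m=U^\lambda_{m,m+1}$. It shows that $\partial_\lambda F(0,n)/n$ is bounded, and lies within $O(\rho^q+q/n)$ of a function of $\lambda$ whose Lipschitz constant depends only on $q$. These derivatives are therefore equicontinuous. By the Arzel\`a-Ascoli theorem, {\it if the free energy exists for all $\lambda$, then it is continuously differentiable.}

\smallskip

{\it (i) implies (ii).} Fix $p\geq1$. Consider the constants and the functions
\begin{equation*}
s\mapsto\int_{[0,p]^n}g(v)\prod_{m=1}^nf_m(u(s+v_m))\,dv,
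\end{equation*}
with $g$ bounded and measurable and $f_m\in C(\U)$. Their linear span is an algebra. Each of them has a mean. To see this, split the cube according to the order of the $v_m$, use the gaps between them as the variables $r$, and shift $s$ by the smallest $v_m$, which changes the time average by $O(1/t)$. The time average becomes a finite sum of integrals of functions $C_t$ against integrable functions.

Every element of the uniform closure of this algebra therefore has a mean. By (\ref{DYSON}), the closure contains $s\mapsto\|U^\lambda_{s,s+p}\|$, whose values lie in a compact subset of $(0,\infty)$. By polynomial approximation of the logarithm, it contains $s\mapsto F(s,s+p)$. Integrating the first inequality of (\ref{ADDITIVE}) over $0\leq s\leq t$ gives
\begin{equation*}
\Bigl|\frac{F(0,t)}t-\frac1{pt}\int_0^tF(s,s+p)\,ds\Bigr|\leq\frac Cp+O(p/t).
\end{equation*}
Letting $t\to\infty$ and then $p\to\infty$ shows that $c(\lambda)$ exists. It is finite and differentiable, and the G\"artner-Ellis theorem applied to (\ref{MGF}) yields (ii).

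\smallskip

{\it (ii) implies (iii).} This is immediate.

\smallskip

{\it (iii) implies (iv).} By (\ref{ADDITIVE}), $t^{-1}\log\E e^{\lambda S_t}$ is bounded over $t\geq1$ for every $\lambda$. This gives exponential tightness, so the rate function is good, and it is also the moment condition in Varadhan's lemma (Ref.~\cite{Dembo}, Lemma 1.2.18 and Theorem 4.3.1). That lemma shows that $t^{-1}\log\E e^{\lambda S_t}$ converges for every $\lambda$. The limit is the free energy, so it is differentiable. By convexity the derivatives at $\lambda=0$ converge, and these are $\E S_t/t$.

\smallskip

{\it (iv) implies (i).} By multilinearity we may assume that $0<f_m<1$. We may also assume that $n\geq1$, since the case $n=0$ follows by taking $f_1$ constant. Fix $\gamma_1,\dots,\gamma_n\geq2$ and $\delta>0$. Consider the auxiliary chain on $\{0,\dots,n+1\}$ whose only nonzero rates are
\begin{equation*}
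\kappa_{01}=\delta f_0,\qquad\kappa_{m,m+1}=f_m,\quad\kappa_{m0}=\gamma_m-f_m\quad(1\leq m\leq n),\qquad\kappa_{n+1,0}=1.
\end{equation*}
Let $\nu(\cdot,t)$ be its law from the uniform distribution, and let $\phi(t)=\nu(n,t)f_n(u(t))$ be the flux from $n$ to $n+1$. We first show that $\phi$ has a mean.

Turn this chain into a network by giving the transition $n+1\to n$ the rate $e^{-1/\epsilon}$, and every other missing transition the rate $\epsilon$. Let $\mu$ be the law of the resulting chain. In the auxiliary chain every nonzero state jumps to $0$ at a rate of at least $1$, so differences of distributions contract by $e^{-t}$ in time $t$. By Duhamel's formula, $\mu-\nu=O(\epsilon)$ uniformly in $t$. Now
\begin{equation*}
\frac d{dt}\E W_t=\sum_{i\neq j}\mu(i,t)\,k_{ij}(t)\log\frac{k_{ij}(t)}{k_{ji}(t)}.
\end{equation*}
The logarithm is $1/\epsilon+O(1)$ for the transition $n\to n+1$. The reverse transition makes an exponentially small contribution, and all other logarithms are $O(\log(1/\epsilon))$. Hence, uniformly in $t$,
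\begin{equation*}
\epsilon\,\frac d{dt}\E W_t=\phi(t)+O(\epsilon\log(1/\epsilon)).
\end{equation*}
The left side has a mean, by (iv) and the boundedness of $\E S_t-\E W_t$. Letting $\epsilon\downarrow0$ shows that $\phi$ has one.

The forward equations of the auxiliary chain include
\begin{align*}
\partial_t\nu(1,t)&=\delta f_0(u(t))\,\nu(0,t)-\gamma_1\nu(1,t),\\
\partial_t\nu(m,t)&=f_{m-1}(u(t))\,\nu(m-1,t)-\gamma_m\nu(m,t)\qquad(2\leq m\leq n),
\end{align*}
and we have $1-\nu(0,t)\leq\delta+e^{-t}$. Solving them in turn gives $\limsup_{t\to\infty}|\phi(t)/\delta-\Phi(t)|\leq\delta$, where
\begin{equation*}
\Phi(t)=\int_{r_1+\cdots+r_n\leq t}e^{-\gamma\cdot r}\prod_{m=0}^nf_m\bigl(u(t-r_{m+1}-\cdots-r_n)\bigr)\,dr
\end{equation*}
and all $r_m\geq0$. Since $\Phi$ does not depend on $\delta$, it too has a mean. By Fubini's theorem,
\begin{equation*}
\frac1t\int_0^t\Phi(s)\,ds=\int e^{-\gamma\cdot r}C_t(r)\,dr+O(1/t).
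\end{equation*}
So $\int gC_t\,dr$ converges for every $g=e^{-\gamma\cdot r}$ with all $\gamma_m\geq2$. By uniqueness of the Laplace transform, no nonzero element of $L^\infty$ annihilates all these functions, and their span is therefore dense in $L^1$. As $|C_t|\leq1$, the convergence extends to every $g\in L^1$. $\Box$

\bigskip

The sufficiency argument also allows rates that vanish part of the time.

\bigskip

{\bf Corollary 6.2:} {\it Let the rates be almost periodic in the sense of Bohr, irreducible at one instant, and such that $k_{ij}\leq Ck_{ji}$ for some constant $C$ and all $i\neq j$. Then the AFT holds with a good rate function that is strictly convex where finite.}

\bigskip

{\bf Proof:} Take $u=k$, with $\U$ the closure of its range. The integrand in $C_t$ is almost periodic, so $u$ has correlations. The bound on the ratios makes $L_\lambda$ and its $\lambda$-derivatives continuous on $\U$, even where rates vanish. By almost periodicity, there is an $\ell$ such that every window of length $\ell$ contains an interval of fixed length on which the rates along a connected graph are bounded below. The entries of $U^\lambda_{s,s+\ell}$ therefore lie between two positive constants. After rescaling time, these are the only properties used in deducing (ii) from (i). $\Box$

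\bigskip

{\bf Remark 6.3:} It was suggested in Ref.~\cite{SC} that the obstruction to an AFT is the tuning of rates over arbitrarily long timescales. Theorem 6.1 shows that such tuning is harmless as long as its statistics converge. For example, the signal $u(t)=e^{it^\alpha}$ on the unit circle, with $0<\alpha<1$, becomes arbitrarily slow. For monomials $f_m(v)=v^{p_m}$, its function $C_t$ tends to $1$ if $\sum_mp_m=0$ and to $0$ otherwise. It therefore has correlations, and every network driven by it obeys the AFT. The signal $e^{i\log(1+t)}$ has no time average, so there is a network for which its entropy production satisfies no large deviation principle.

\bigskip

The networks used to prove necessity grow with the order of the correlation function that they detect. We do not know whether networks with a bounded number of states would suffice.

\end{document}
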